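# Van der Waals Refraction and the Density of Superfluid Helium Droplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The integral cross sections of $^4$He$_N$ droplets ($N\approx10^3$–$10^4$) measured by Harms, Toennies and Dalfovo exceed the density functional prediction by 16% on average. The excess is traced to the bending of the probe trajectories by the attraction of the droplet. With no adjustable parameter, the mean excess falls to 3–4%, within the 5% experimental error, and the rms deviation falls from 18% to 6–7%. A bound that holds for every surface profile shows that the droplets with $N\ge4700$ appeared at least 4.7 Å larger in radius than they were. The published surface thickness of $6.4\pm1.3$ Å is therefore mainly an effect of the attraction. The data instead determine the core density, $0.94\pm0.12$ times the bulk value.

## I. Introduction

The free surface of liquid $^4$He is a standard test for theories of inhomogeneous quantum fluids. For planar films at 0.45 K, x-ray reflectivity gives a 10–90% thickness between $5.3\pm0.5$ and $6.5\pm0.5$ Å [1]. Recent Monte Carlo profiles [2] agree well with density functional (DF) theory [3].

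For free droplets the reference experiment is that of Harms, Toennies and Dalfovo (HTD) [4], later extended to $^3$He [5]. HTD measured the number of atoms in the droplets and their cross section for collisions with Ar and Kr. Assuming straight trajectories and a hyperbolic tangent profile, they obtained a thickness $t=6.4\pm1.3$ Å, close to their DF value of 5.7 Å. However, the cross sections calculated from the DF profiles were 10–20% too small. HTD examined several causes and left the discrepancy open. I know of no later explanation.

It is known that dispersion forces enlarge the cross sections of classical clusters. Vigué, Labastie and Calvo [6] applied Langevin's capture criterion to the potential of a sharp sphere [7], and the effect has been confirmed for argon [8] and ice [9]. I take this mechanism from their work. For helium, individual collisions have been simulated with time-dependent DF theory [10].

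The present work combines the attraction with a diffuse surface and with the angular resolution of the apparatus. It accounts for the HTD data, gives a lower bound on the cross section for an arbitrary profile, and establishes how much information on the surface the measurement retains. The statements proved below refer to the classical model of Section II. One contribution is only estimated and is identified as such. The numbers come from evaluating the formulas by hand with the tables of Ref. [4], and no new measurement or simulation is reported.

Section II derives the cross section and Section III compares it with experiment. Section IV treats the surface thickness and the core density. The uncertainties and an experimental test are discussed in Section V.

## II. Scattering Model

### A. The Atom–Droplet Interaction

The droplet is spherical, with a fixed density $\rho(r)$. Its sharp radius $R$ is defined by $N=\frac{4\pi}{3}\rho_0R^3$, with $\rho_0=0.0218$ Å$^{-3}$.

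The pair potential is $v(s)=4\varepsilon[(\kappa/s)^{12}-(\kappa/s)^6]$, with the parameters of Ref. [4]: $\varepsilon=31.0$ K and $\kappa=3.296$ Å for Kr, and $\varepsilon=30.1$ K and $\kappa=3.029$ Å for Ar. I divide it at its zero, as in the theory of liquids [11]. Close encounters are described by absorption, as in Ref. [4]. The attractive part produces the mean potential $-W$, where

$$W(r)=\int d^3r'\,\rho(r')\,u(|{\bf r}-{\bf r}'|),\qquad u=\max(-v,0).\tag{1}$$

Its scale is $w_0=2\pi\rho_0\varepsilon\kappa^3$, which is 152.0 K for Kr and 114.4 K for Ar. Deep in the liquid $W=16w_0/9$, or 270 K and 203 K. This is the magnitude of the DF solvation energies of heavy rare gas atoms [12]. Closed forms for $W$ are given in Appendix A.

The beams cross at $\beta=40^\circ$. Let $M$ and $m$ be the masses of a probe atom and a helium atom, and let $T_s=300$ K and $T_0$ be the respective source temperatures. With ideal free-jet speeds and $M\ll Nm$, the collision energy is

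$$E=\tfrac52k_BT_s\left[\sin^2\beta+(\gamma-\cos\beta)^2\right],\qquad \gamma=\frac{v_{\rm drop}}{v_{\rm sec}}=\sqrt{\frac{MT_0}{mT_s}}.\tag{2}$$

It lies between 310 and 563 K, and so is comparable to the depth of the potential.

### B. Contact Cross Sections

Define

$$n(r)=\sqrt{1+W(r)/E},\qquad x(r)=r\,n(r),\qquad B(r)=\min_{r'\ge r}x(r').\tag{3}$$

For impact parameter $b$, conservation of energy and angular momentum makes the squared radial velocity proportional to $x^2-b^2$. Apart from the limiting trajectory, an atom therefore reaches the radius $r$ exactly when $b<B(r)$.

HTD calculated the transmission $T(r)$ along a straight line passing at distance $r$ from the center. Their cross section is $\sigma_0=\int\pi r^2\,dT(r)$. Appendix B shows that, if $\rho$ and $W$ do not increase outward, the same absorption law along the true trajectories gives

$$\sigma_c\ge\int\pi B(r)^2\,dT(r).\tag{4}$$

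The DF transmission rises steeply at an effective edge $r_e$, where the density is about 1% of $\rho_0$ [4]. I treat this edge as black, so that

$$\sigma_c=\pi B(r_e)^2.\tag{5}$$

If $x$ increases for $r>r_e$, this becomes

$$\sigma_c=\pi r_e^2\,(1+W_e/E),\qquad W_e=W(r_e).\tag{6}$$

Otherwise there is an orbiting barrier outside the edge, and Eq. (5) is the Langevin cross section.

### C. Grazing Deflections

An atom that misses the edge still transfers momentum to the droplet. The recoil can remove a light droplet from the forward peak. The observed cross section is thus

$$\sigma=\sigma_c\,(1+\Delta),\qquad \Delta\ge0.\tag{7}$$

Appendix C obtains the deflection function in closed form for a potential matched to Eq. (1), and reduces $\Delta$ to one integral. The only additional input is the measured beam width of 1.5 mrad. The result is an estimate, and I allow for its being too large by one third.

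## III. Comparison with Experiment

The DF radii in Table II of Ref. [4] are represented to about 0.01 Å by

$$r_e-R=\left[3.54+0.32\ln(R/22.2\,\text{Å})\right]\text{Å}.\tag{8}$$

In Eq. (1) I use a linear ramp with the DF thickness of 5.7 Å and the correct number of atoms. The precise shape matters little, since even a step lowers $W_e/E$ by only about 0.03.

The measured size distributions are log-normal, with mean $\overline N$ and logarithmic width $\delta$. With $R_0=(3\overline N/4\pi\rho_0)^{1/3}$, their moments are

$$\langle R\rangle=R_0e^{-\delta^2/9},\qquad \langle R^2\rangle=R_0^2e^{-\delta^2/9}.$$

A constant excess radius $d$ therefore gives the mean cross section

$$\overline\sigma=\pi\left[(\langle R\rangle+d)^2+{\rm Var}\,R\right].\tag{9}$$

With $d=r_e-R$ this is the straight-line prediction $\sigma_0$. I multiply it by $[B(r_e)/r_e]^2$ and by $1+\Delta$, both evaluated at $R=\langle R\rangle$. Equation (6) applies in every case except $\overline N=13000$, where the barrier lowers the result by 0.2%.

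Table I lists the individual results. For the fifteen measurements together:

| Theory | Mean of experiment/theory | Rms deviation from 1 |
|---|---|---|
| Straight trajectories [4] | 1.16 | 18% |
| Refraction, $\Delta=0$ | 1.06 | 10% |
| Refraction, two thirds of $\Delta$ | 1.04 | 7% |
| Refraction, full $\Delta$ | 1.03 | 6% |

The first line recovers the discrepancy reported by HTD. The last two are at the level of the 5% experimental error, which comes mainly from the calibration of the secondary beam.

The agreement does not rest on the estimate of $\Delta$. For the eight measurements with $\overline N\ge4700$, $\Delta$ is at most 1.5%, and refraction alone changes the mean ratio from 1.14 to 1.03. Grazing deflections matter for the smallest droplets, where the straight-line theory fails most strongly. At $\overline N=703$ the two effects together reduce the ratio from 1.36 to 1.05–1.11.

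## IV. Surface Thickness and Core Density

### A. A Bound for All Profiles

Let $\rho$ be any spherical density with $0\le\rho\le\rho_0$, and let $r_e$ be any absorbing radius. Define $R$ by the number of atoms inside $r_e$. (The DF tail beyond the edge changes $R$ by about 0.01 Å or less.) Appendix B proves that

$$\frac{\sigma}{\pi}\ge\min_{r\ge R}\left\{r^2+\frac{w_0}{E}\Big[R^2g_1(y)-2R\kappa g_2(y)+2\kappa^2g_3(y)-4\kappa^2g_3(r/\kappa)\Big]\right\},\tag{10}$$

where $y=(r-R)/\kappa$ and the elementary functions $g_k$ are listed in Appendix A. Neither the profile nor $r_e$ appears on the right.

Table II gives the resulting excess radii for $\overline N\ge4700$. All exceed 4.7 Å, which is more than the whole excess of 3.7–3.8 Å that straight trajectories assign to the DF surface. The bound is nearly optimal, because a sphere with a sharp surface and $r_e=R$ comes within 0.3 Å of it.

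### B. What the Experiment Determines

A droplet of zero surface thickness has a mean excess radius of 5.3 Å in these eight measurements. The DF surface raises it only to 6.1 Å. The two cross sections differ by 3%, whereas with straight trajectories they differ by 18%. The sensitivity to the surface was thus overestimated by a factor of five to six.

The reason is that the attraction nearly balances the centrifugal force across the surface region. For Kr on a sharp droplet with $R=35.9$ Å, $x(r)-R$ is 5.16 Å at $r=R$ and 5.08 Å at $r=R+3.6$ Å. Moving the absorbing edge through this interval hardly changes which atoms reach it.

For these measurements the mean ratio of experiment to Eq. (5) is 1.06 for $t=0$ and 1.03 for $t=5.7$ Å. A 5% calibration cannot separate the two.

This also explains the published thickness. For a hyperbolic tangent profile and straight trajectories, the excess radius is proportional to $t$ up to a logarithm. The mean excess of all fifteen measurements is 6.5 Å, which HTD converted into $t=6.4$ Å. The same conversion assigns $t\approx5$ Å to a perfectly sharp droplet.

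Larger droplets do not help. Consider a monotone surface of bounded extent, with $r_e-R$ bounded, and let $w^2$ be the variance of the distribution $-\rho'(r)/\rho_0$. Appendix B shows that at fixed $E$ and large $R$,

$$B(r_e)-R=\frac43h+\frac{2w^2}{h}+O(h^{-2}),\qquad h=\left(\frac{w_0\kappa^3R}{2E}\right)^{1/4}.\tag{11}$$

The first term is the Langevin result for a sharp sphere and grows as $N^{1/12}$. The contribution of the surface width vanishes as $N^{-1/12}$.

The weak dependence on the surface allows the core density $\rho_c$ to be extracted instead of assumed. At fixed $N$ and fixed $r_e-R$, one has $R\propto\rho_c^{-1/3}$ and, to good accuracy, $W_e\propto\rho_c$. Equation (6) gives

$$\frac{d\ln\sigma_c}{d\ln\rho_c}=-\frac{2R}{3r_e}+\frac{W_e}{E+W_e}\approx-0.51.$$

The mean ratio 1.03, with the 5% experimental error and the 4% model uncertainty discussed below, then yields

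$$\rho_c/\rho_0=0.94\pm0.12.\tag{12}$$

With straight trajectories the same DF surface would require $\rho_c/\rho_0=0.78\pm0.07$.

## V. Discussion

The main uncertainty is the strength of $W$. The Lennard-Jones form describes the well reasonably but overestimates the long-range tail. Weakening $W$ by a quarter lowers the predictions by about 3%. Compression by surface tension moves the surface inward by about 0.3 Å, which lowers them by another 1%. In the opposite direction, droplet speeds 10% below the ideal values raise the Kr contact cross sections by about 1%. I therefore assign a model uncertainty of 4%. Even with both unfavorable changes, the mean ratio is about 1.07.

Classical trajectories are adequate because the relevant angular momenta are of order $10^3\hbar$. The deformation of the liquid by the passing atom is neglected.

I have retained the assumption of Ref. [4] that an atom reaching the edge contributes to the attenuation, and I use the published cross sections as they stand. The atom need not stay in the droplet. Measured pickup cross sections are in fact only 50–90% of the integral ones [13], and the present formulas do not describe permanent pickup.

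HTD did include an attractive potential in an appendix on forward diffraction, and found a cross section within 1% of the geometrical one. There the absorbed partial waves were identified with impact parameters smaller than the droplet radius, which is the straight-line condition. Conservation of angular momentum requires $b<B(r_e)$ instead. I also cannot confirm that elastic scattering beyond $5^\circ$ is negligible, since the deflection angle in Eq. (C3) diverges at the orbiting impact parameter.

The explanation can be tested by turning the secondary source from $\beta=40^\circ$ to $140^\circ$. The recoil on capture is proportional to $\sin\beta$, so the size measurement is unaffected. For Kr with $\overline N=4700$, $E$ rises from 404 K to 2980 K, and Eq. (6) predicts that the cross section falls by 8%. The straight-line theory allows only a change of about 1%, through the logarithmic dependence of $r_e$ on the atom–atom cross section.

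Up to this small change, two energies in the range of Eq. (6) eliminate the attraction:

$$\pi r_e^2=\frac{E_2\,\sigma_c(E_2)-E_1\,\sigma_c(E_1)}{E_2-E_1}.\tag{13}$$

The 1% point of the profile could then be located without knowledge of $W_e$.

## VI. Conclusions

Van der Waals refraction removes the discrepancy between the measured cross sections of $^4$He droplets and DF theory. Without fitting, the mean deviation drops from 16% to 3–4%. Neither deformed droplets nor an unusually wide surface is needed.

The analysis does not give a smaller error bar for the surface thickness. It shows that the existing cross sections do not determine that thickness, because refraction produces most of the observed excess radius for every profile. The data are consistent with the DF thickness and with a core at bulk density. The $^3$He results [5], obtained by the same method, should be reexamined in the same way.

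## Appendix A: The Mean Potential

Put $G(z)=\int_z^\infty s\,u(s)\,ds=\varepsilon\kappa^2g_0(z/\kappa)$. Angular integration of Eq. (1) gives

$$W(r)=\frac{2\pi}{r}\int_0^\infty r'\rho(r')\left[G(|r-r'|)-G(r+r')\right]dr'.\tag{A1}$$

The function $g_0$ and its successive integrals $g_{k+1}(y)=\int_y^\infty g_k$ are:

| | $0\le y\le1$ | $y\ge1$ |
|---|---|---|
| $g_0$ | $\frac35$ | $y^{-4}-\frac25y^{-10}$ |
| $g_1$ | $\frac89-\frac35y$ | $\frac13y^{-3}-\frac2{45}y^{-9}$ |
| $g_2$ | $\frac34-\frac89y+\frac3{10}y^2$ | $\frac16y^{-2}-\frac1{180}y^{-8}$ |
| $g_3$ | $\frac47-\frac34y+\frac49y^2-\frac1{10}y^3$ | $\frac16y^{-1}-\frac1{1260}y^{-7}$ |

For a sharp sphere of radius $a\le r$, integration by parts yields

$$W_a(r)=\frac{w_0}{r}\left[a\,g_1(y)-\kappa g_2(y)+a\,g_1(y')+\kappa g_2(y')\right],\tag{A2}$$

with $y=(r-a)/\kappa$ and $y'=(r+a)/\kappa$. For $y\ge1$, $-W_a$ is the potential of Ref. [7]. The terms in $y'$ are positive and below 0.1 K here, and are dropped in the numerical values.

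A monotone profile is an average of sharp spheres with weight $-\rho'(a)/\rho_0$. For the ramp, $a$ is uniform between

$$a_\pm=R-\frac{L^2}{12R}\pm\frac L2,\qquad L=\frac{t}{0.8}=7.125\ \text{Å}.$$

The shift conserves $N$ to the required accuracy. Averaging Eq. (A2) gives, for $r\ge a_+$,

$$W(r)=\frac{w_0\kappa}{rL}\left[a\,g_2\!\left(\frac{r-a}{\kappa}\right)-2\kappa\,g_3\!\left(\frac{r-a}{\kappa}\right)\right]_{a=a_-}^{a=a_+}.\tag{A3}$$

For example, Kr with $\overline N=4700$ has $R=35.87$ Å and $r_e=39.56$ Å. The bracket is $(23.50-0.58)$ Å, so $W_e=40.7$ K.

## Appendix B: Bounds on the Cross Section

*Proof of Eq. (4).* Let $r_b$ be the distance of closest approach, so that $b=r_bn(r_b)$. Since $n$ does not increase outward, $b/x(r)\ge r_b/r$ for $r\ge r_b$. The element of path therefore satisfies

$$d\ell=\frac{dr}{\sqrt{1-b^2/x^2}}\ge\frac{dr}{\sqrt{1-r_b^2/r^2}}.$$

The right side belongs to the straight line with the same closest approach. Hence the absorption probability is at least $1-T(r_b)=\int_{r>r_b}dT(r)$. The measure $dT$ is positive because $\rho$ is monotone. Now integrate over $2\pi b\,db$ and exchange the integrals. Since $r_b<r$ is equivalent to $b<B(r)$ up to a null set, Eq. (4) follows.

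*Proof of Eq. (10).* Fix $r\ge r_e$, and note that $r_e\ge R$ because $\rho\le\rho_0$. As $G$ is nonincreasing, the function

$$H(r')=G(r-r')-G(r+r')$$

is nonnegative and nondecreasing on $[0,r]$. In Eq. (A1), discard the atoms beyond $r_e$ and use $r'\ge r'^2/r$. This gives

$$r^2W(r)\ge2\pi\int_0^{r_e}r'^2\rho\,H\,dr'.$$

Let $\rho_R$ be the density of the sharp sphere of radius $R$. The product $(\rho-\rho_R)[H-H(R)]$ is nonnegative on both sides of $R$. Moreover, $\rho$ and $\rho_R$ contain equally many atoms inside $r_e$. It follows that

$$r^2W(r)\ge2\pi\rho_0\int_0^Rr'^2H\,dr'.$$

Repeated integration by parts gives

$$\int_0^Rr'^2G(r-r')\,dr'=\varepsilon\kappa^3\left[R^2g_1(y)-2R\kappa g_2(y)+2\kappa^2g_3(y)-2\kappa^2g_3(r/\kappa)\right],$$

$$\int_0^Rr'^2G(r+r')\,dr'\le\int_0^\infty r'^2G(r+r')\,dr'=2\varepsilon\kappa^5g_3(r/\kappa).$$

Insert these into $x^2=r^2+r^2W/E$. Extending the minimum in Eq. (3) from $r\ge r_e$ to $r\ge R$ can only lower it. With $\sigma\ge\sigma_c$ this proves Eq. (10).

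*Proof of Eq. (11).* Write $r=R+z$ and $a=R+X$, where $X$ is bounded. Conservation of $N$ gives $\langle X\rangle=O(1/R)$. For $h/2\le z\le2h$, expand Eq. (A2), average over $X$ and use $R\propto h^4$:

$$x-R=z+\frac{h^4}{3z^3}\left(1+\frac{6w^2}{z^2}\right)+O(h^{-2}).$$

The minimum lies in this interval. For $z>2h$ one has $x-R>2h$. For $z<h/2$ the attraction is at least as strong as at $h/2$, so $x-R\ge\frac83h\,[1+o(1)]$.

Without the term in $w^2$, the minimum is $4h/3$, attained at $z=h$ with curvature $4/h$. That term adds $2w^2/h$ there. Its slope is $O(h^{-2})$, so the displacement of the minimum contributes only $O(h^{-3})$.

## Appendix C: Attenuation by Grazing Collisions

Outside the edge I approximate the index by

$$\ln n=\frac\eta\nu\left(\frac{r_e}{r}\right)^\nu,\tag{C1}$$

with $\eta$ and $\nu$ fixed by Eq. (A3) at $r_e$ and $r_e+4$ Å. As an example, take Kr with $R=40$ Å and $E=388$ K. At $r-r_e=1,2,3,6$ Å, Eq. (A3) gives $W=26.5,\ 15.8,\ 8.6,\ 1.9$ K, and Eq. (C1) gives $23.3,\ 13.5,\ 8.0,\ 1.8$ K.

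The deflection angle for Eq. (C1) can be found to all orders. Substituting $dr/r=dx/x-d\ln n$ in the classical deflection integral gives Firsov's form [14],

$$\vartheta(b)=-2b\int_b^\infty\frac{d\ln n}{dx}\,\frac{dx}{\sqrt{x^2-b^2}}.\tag{C2}$$

Put $\zeta=\nu\ln n$ and $b_o=r_e(e\eta)^{1/\nu}$. Then $\zeta e^{-\zeta}=e^{-1}(b_o/x)^\nu$. On the outer branch $\zeta<1$, Lagrange inversion gives

$$\zeta=\sum_{k\ge1}\frac{k^{k-1}e^{-k}}{k!}\left(\frac{b_o}{x}\right)^{k\nu}.$$

All terms are positive, so Eq. (C2) can be integrated termwise:

$$\vartheta=\sum_{k\ge1}\frac{k^ke^{-k}}{k!}\,I(k\nu)\left(\frac{b_o}{b}\right)^{k\nu},\qquad I(j)=2\int_0^{\pi/2}\cos^j\psi\,d\psi.$$

The Wallis and Stirling inequalities state that

$$\sqrt{\frac{2\pi}{j+1}}\le I(j)\le\sqrt{\frac{2\pi}{j}},\qquad e^{-1/(12k)}\le\frac{\sqrt{2\pi k}\,k^ke^{-k}}{k!}\le1.$$

For $\nu\ge13$, the $k$th coefficient thus lies between $0.88/(k\sqrt\nu)$ and $1/(k\sqrt\nu)$. Summation gives

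$$0.88\,\frac{\xi}{\sqrt\nu}\le\vartheta\le\frac{\xi}{\sqrt\nu},\qquad \xi=-\ln\left[1-(b_o/b)^\nu\right].\tag{C3}$$

For scattering azimuth $\phi$, momentum conservation gives the recoil angle of the droplet in the plane of the beams:

$$\Theta=\frac{M}{Nm\gamma}\left[\sin\beta\,(1-\cos\vartheta)-(\gamma-\cos\beta)\sin\vartheta\cos\phi\right].$$

I take the slits to resolve only this component. The beam profile is taken as Gaussian, with standard deviation $\Theta_0=0.637$ mrad, corresponding to the measured full width at half maximum.

The probability of loss from the peak is $D=1-\langle e^{-\Theta^2/2\Theta_0^2}\rangle_\phi$. Jensen's inequality, the bounds $|\sin\vartheta|\le\vartheta$ and $1-\cos\vartheta\le\vartheta^2/2$, and Eq. (C3) give $D\le1-e^{-p\xi^2-q\xi^4}$, where

$$p=\frac{K^2(\gamma-\cos\beta)^2}{4\nu},\qquad q=\frac{K^2\sin^2\beta}{8\nu^2},\qquad K=\frac{M}{Nm\gamma\,\Theta_0}.$$

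Integrating this expression over $2\pi b\,db$ for the trajectories that miss the edge gives the estimate

$$\Delta=\frac2\nu\int_0^{\xi_e}\left(\frac{1-e^{-\xi_e}}{1-e^{-\xi}}\right)^{2/\nu}\frac{1-e^{-p\xi^2-q\xi^4}}{e^\xi-1}\,d\xi.\tag{C4}$$

Here $1-e^{-\xi_e}=\eta e^{1-\eta}$ if $\eta<1$, and $\xi_e=\infty$ otherwise.

Equation (C4) is an upper bound for the matched potential. For the potential (A3), which is somewhat stronger, it is only an estimate. The values in Table I use the trapezoidal rule in $\ln\xi$ with step $1/2$. For example, $\overline N=1460$ has $\nu=16.1$, $\eta=0.55$, $p=1.81$ and $q=0.069$, giving $\Delta=0.10$.

## References

1. K. Penanen, M. Fukuto, R. K. Heilmann, I. F. Silvera and P. S. Pershan, Phys. Rev. B **62**, 9621 (2000).
2. M. Boninsegni, arXiv:2608.27664 (2026).
3. F. Dalfovo, A. Lastri, L. Pricaupenko, S. Stringari and J. Treiner, Phys. Rev. B **52**, 1193 (1995).
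4. J. Harms, J. P. Toennies and F. Dalfovo, Phys. Rev. B **58**, 3341 (1998). The data are taken from arXiv:cond-mat/9705070.
5. J. Harms, J. P. Toennies, M. Barranco and M. Pi, Phys. Rev. B **63**, 184513 (2001).
6. J. Vigué, P. Labastie and F. Calvo, Eur. Phys. J. D **8**, 265 (2000).
7. J. Gspann and H. Vollmar, in *Rarefied Gas Dynamics*, edited by K. Karamcheti (Academic, New York, 1974).
8. D. Yu. Dubov, Pis'ma Zh. Eksp. Teor. Fiz. **94**, 838 (2011).
9. J. Lengyel *et al.*, J. Chem. Phys. **137**, 034304 (2012).
10. F. Ancilotto *et al.*, Int. Rev. Phys. Chem. **36**, 621 (2017).
11. J. A. Barker and D. Henderson, J. Chem. Phys. **47**, 4714 (1967).
12. F. Dalfovo, Z. Phys. D **29**, 61 (1994).
13. M. Lewerenz, B. Schilling and J. P. Toennies, J. Chem. Phys. **102**, 8191 (1995); F. Stienkemeier and K. K. Lehmann, J. Phys. B **39**, R127 (2006).
14. O. B. Firsov, Zh. Eksp. Teor. Fiz. **24**, 279 (1953).

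## Tables

**Table I.** The measurements of Ref. [4] in their original order, the straight-line prediction $\sigma_0$, and the present prediction $\sigma$. Here $R=\langle R\rangle$ is in Å, temperatures and energies are in K, and cross sections are in Å$^2$.

| $\overline N$ | Gas | $T_0$ | $R$ | $E$ | $W_e$ | $\nu$ | $\Delta$ (%) | $\sigma_{\rm exp}$ | $\sigma_0$ | $\sigma$ | $\sigma_{\rm exp}/\sigma_0$ | $\sigma_{\rm exp}/\sigma$ |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| 703 | Kr | 24 | 19.4 | 519 | 38.6 | 13.6 | 21 | 2266 | 1660 | 2160 | 1.36 | 1.05 |
| 1700 | Kr | 22 | 26.0 | 478 | 40.0 | 17.0 | 7.6 | 3138 | 2790 | 3260 | 1.12 | 0.96 |
| 2617 | Kr | 20 | 29.7 | 439 | 40.4 | 18.8 | 4.2 | 4519 | 3570 | 4060 | 1.27 | 1.11 |
| 4700 | Kr | 18 | 35.9 | 404 | 40.7 | 21.9 | 1.5 | 6259 | 5070 | 5660 | 1.24 | 1.11 |
| 6130 | Kr | 17 | 39.0 | 388 | 40.8 | 23.5 | 0.8 | 7108 | 5940 | 6620 | 1.20 | 1.07 |
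| 7741 | Kr | 16 | 41.8 | 373 | 40.9 | 24.9 | 0.5 | 7661 | 6800 | 7590 | 1.13 | 1.01 |
| 8900 | Kr | 15 | 44.2 | 359 | 40.9 | 26.1 | 0.3 | 8540 | 7470 | 8350 | 1.14 | 1.02 |
| 13000 | Kr | 13.5 | 50.1 | 341 | 40.9 | 29.1 | 0.1 | 9538 | 9460 | 10590 | 1.01 | 0.90 |
| 1460 | Kr | 26 | 24.3 | 563 | 39.7 | 16.1 | 10 | 3106 | 2510 | 2950 | 1.24 | 1.05 |
| 2700 | Kr | 24 | 30.2 | 519 | 40.4 | 19.1 | 4.1 | 4111 | 3660 | 4110 | 1.12 | 1.00 |
| 5260 | Kr | 18 | 36.7 | 404 | 40.8 | 22.4 | 1.3 | 6270 | 5350 | 5970 | 1.17 | 1.05 |
| 2114 | Ar | 26 | 27.8 | 330 | 28.1 | 19.3 | 1.0 | 3431 | 3160 | 3460 | 1.09 | 0.99 |
| 3103 | Ar | 24 | 31.5 | 322 | 28.3 | 21.3 | 0.6 | 4443 | 3960 | 4340 | 1.12 | 1.02 |
| 6458 | Ar | 20 | 40.2 | 312 | 28.4 | 26.1 | 0.1 | 6615 | 6210 | 6780 | 1.07 | 0.98 |
| 9487 | Ar | 18 | 45.5 | 310 | 28.4 | 29.0 | 0.1 | 9025 | 7840 | 8560 | 1.15 | 1.05 |

**Table II.** Excess radii in Å for $\overline N\ge4700$. The sharp and DF columns are $B(r_e)-R$, calculated with Eqs. (A2) and (A3). The measured values follow from Eq. (9), and a 5% error in the cross section corresponds to about 1.2 Å.

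| $\overline N$ | Gas | Bound, Eq. (10) | Sharp surface | DF surface | Measured |
|---|---|---|---|---|---|
| 4700 | Kr | 4.81 | 5.08 | 5.64 | 8.2 |
| 5260 | Kr | 4.92 | 5.11 | 5.69 | 7.2 |
| 6130 | Kr | 5.07 | 5.26 | 5.92 | 7.9 |
| 7741 | Kr | 5.24 | 5.43 | 6.18 | 6.6 |
| 8900 | Kr | 5.38 | 5.57 | 6.42 | 7.2 |
| 13000 | Kr | 5.66 | 5.84 | 6.88 | 4.0 |
| 6458 | Ar | 4.75 | 4.91 | 5.69 | 5.2 |
| 9487 | Ar | 4.94 | 5.09 | 5.98 | 7.5 |
| Mean | | 5.1 | 5.3 | 6.1 | 6.7 |
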